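\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The local homotopy classification of toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 55P15; Secondary 55P60, 57R18}
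\keywords{cohomological rigidity, toric orbifold, quasitoric manifold, localization}

\begin{abstract}
Let $X$ and $Y$ be $2n$-dimensional toric orbifolds with torsion-free cohomology. We show that every isomorphism of their cohomology rings is induced by a homotopy equivalence once the primes $p<n$ are inverted. No prime can be removed from this set: for each $p<n$ there is such a pair with isomorphic integral cohomology rings and different $p$-local homotopy types. For quasitoric manifolds the prime $n-1$ need not be inverted if it is odd. In particular, $8$-dimensional quasitoric manifolds with isomorphic cohomology rings are homotopy equivalent away from~$2$.
\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in topology is to find classes of spaces on which a computable invariant is complete. A model case is the theorem of Whitehead and Milnor, which recovers the homotopy type of a closed simply connected $4$-manifold from its cohomology ring. In toric topology the problem takes the form of the \emph{cohomological rigidity problem} of Masuda and Suh \cite{MS}. It asks whether toric or quasitoric manifolds with isomorphic integral cohomology rings must be homeomorphic, or at least homotopy equivalent.

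The answer is positive for several large families, including Bott manifolds \cite{CHJ} and quasitoric manifolds over Pogorelov polytopes \cite{BEMPP}. It is negative in general. Fu, Gong, Ivanov and Li \cite{FGIL} have recently found projective toric manifolds, in each complex dimension at least $4$, that have isomorphic cohomology rings and are not homotopy equivalent.

Toric orbifolds \cite{DJ} contain both the quasitoric manifolds and the projective simplicial toric varieties. For them the natural form of the problem is the homotopical one, since the cohomology ring of a weighted projective space determines its homotopy type but not its homeomorphism type \cite{BFNR}. Fu, So and Song \cite{FSS} posed this version and solved it affirmatively in dimension $4$ in the absence of $2$-torsion. In view of their theorem and of the counterexamples above, what remains is to locate the failure of rigidity.

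\begin{question}\label{ques}
For which primes $p$ does the cohomology ring of a $2n$-dimensional toric orbifold determine its $p$-local homotopy type?
\end{question}

Quasitoric manifolds are formal \cite{PR}, so there is no rational obstruction for them. Hasui and Kishimoto \cite{HK} showed that the ring determines their $p$-local \emph{stable} homotopy type when $2n\leq 2p^2-4$. Unstably, Fu, So, Song and Theriault \cite{FSST} proved rigidity after localization for quasitoric manifolds over a product of simplices of equal dimension; see the introduction of \cite{FGIL} for further references. We know of no earlier unstable result with an explicit set of primes that applies to all polytopes.

This paper answers Question~\ref{ques} in every dimension for toric orbifolds without $p$-torsion. For a subring $R\subset\Q$ we write $X_R$ for the $R$-localization of a simply connected space $X$.

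\begin{thm}\label{thm_main}
Let $R\subset\Q$ be a subring in which every prime $p<n$ is invertible. Let $X$ and $Y$ be toric orbifolds such that $\dim X=2n$ and both $H^*(X;R)$ and $H^*(Y;R)$ are torsion-free. Then every homomorphism of graded rings $H^*(Y;R)\to H^*(X;R)$ is induced by a map $X_R\to Y_R$. In particular, $X_R\simeq Y_R$ if and only if $H^*(X;R)\cong H^*(Y;R)$ as graded rings.
\end{thm}

The set of inverted primes is the smallest possible, for every $n$.

\begin{thm}\label{thm_sharp}
For every prime $p$ and every $n>p$ there are two projective simplicial toric varieties of complex dimension $n$ whose integral cohomology rings are torsion-free and isomorphic, but which are not $p$-locally homotopy equivalent, even stably.
\end{thm}

Thus $2n$-dimensional toric orbifolds without $p$-torsion are cohomologically rigid at $p$ \emph{if and only if $p\geq n$}. Manifolds are more rigid than orbifolds.

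\begin{thm}\label{thm_mfd}
Let $M$ and $N$ be $2n$-dimensional quasitoric manifolds. Let $R\subset\Q$ be a subring in which $2$ and all primes $p<n-1$ are invertible. Then every isomorphism of graded rings $H^*(N;R)\to H^*(M;R)$ is induced by a homotopy equivalence $M_R\to N_R$.
\end{thm}

For $n=4$ one may take $R=\Z[\frac12]$, and by \cite{FGIL} one may not take $R=\Z$. So in the dimension of the counterexamples of \cite{FGIL}, the prime $2$ accounts for the entire failure of homotopy rigidity. Over a product of simplices, only primes up to about $\sqrt n$ can be exceptional.

\begin{thm}\label{thm_simplices}
Let $M$ and $N$ be $2n$-dimensional quasitoric manifolds, with $N$ over a product of simplices. If $p$ is an odd prime and $n\leq p(p-1)+1$, then every homomorphism of graded rings $H^*(N;\Z_{(p)})\to H^*(M;\Z_{(p)})$ is induced by a map $M_{(p)}\to N_{(p)}$.
\end{thm}

We make no claim at primes that divide the torsion of the cohomology; in dimension $4$ the odd ones are treated in \cite{FSS}. We also do not know the optimal set of primes for manifolds in general.

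The proofs use the power maps of the torus, which put weights on homotopy groups. The idea that such self-maps force formality is due to Sullivan \cite[Theorem 12.7]{Sul}; see also Shiga \cite{Shi}. Cirici and Horel \cite{CH} used weights with torsion coefficients to prove formality of cochain algebras, and Totaro \cite{Tot} used power maps to split the homology of toric varieties. Here we apply weights directly to attaching maps. For $p>n$ this takes place in the range of Anick's Lie models \cite{Ani}, which we do not use. The cases $p=n$ and $p=n-1$ lie beyond that range.

The paper is arranged as follows. Section~\ref{sec_toric} recalls toric orbifolds and their power maps. Section~\ref{sec_weights} introduces a class $\CC_R$ of complexes that model them and computes the weights on the homotopy groups of these complexes. In Section~\ref{sec_real} we realize ring homomorphisms by maps in $\CC_R$. Section~\ref{sec_top} treats the top cell of a quasitoric manifold, and Section~\ref{sec_ex} constructs the non-rigid orbifolds. The four theorems are proved in Section~\ref{sec_proof}.

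\section{Toric Orbifolds of Dimension $2n$}\label{sec_toric}

Let $P$ be a simple $n$-polytope. Assign to each facet a primitive vector of $\Z^n=\Hom(S^1,T^n)$, so that the $n$ vectors at any vertex are linearly independent. For $x\in P$, let $T_x\subset T^n$ be the subtorus generated by the circles assigned to the facets containing $x$. The associated \emph{toric orbifold} is
\[
X=P\times T^n/_\sim,\qquad (x,t)\sim(x,t')\ \text{ whenever }\ t^{-1}t'\in T_x .
\]
It is a \emph{quasitoric manifold} if the vectors at each vertex form a basis of $\Z^n$. The ring $H^*(X;\Q)$ is generated in degree $2$; see \cite[Section 7]{DJ} and \cite{PS}. For a quasitoric manifold, $H^*(X;\Z)$ is torsion-free and generated in degree $2$ \cite[Section 4]{DJ}.

For $m\geq1$ define the \emph{power map}
\[
\psi_m\colon X\to X,\qquad [x,t]\mapsto[x,t^m].
\]
These maps commute with one another.

\begin{lemma}\label{lemma_power}
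A toric orbifold $X$ is simply connected, and $\psi_m$ acts on $H_{2k}(X;\Q)$ as multiplication by $m^k$.
\end{lemma}

\begin{proof}
Let $P_1$ be the union of the edges of $P$ and let $X_1\subset X$ be its preimage. Over each edge lies a $2$-sphere, on which $\psi_m$ has degree $m$. We obtain $X$ from $X_1$ by attaching products $F\times T^{\dim F}$ along their boundaries, one for each face $F$ with $\dim F\geq2$. Hence $\pi_1(X_1)\to\pi_1(X)$ is onto, and the projection induces an isomorphism $H_2(X,X_1)\cong H_2(P,P_1)$.

The group $\pi_1(X_1)\cong\pi_1(P_1)$ dies in the contractible subspace $P\times\{1\}$, so $\pi_1(X)=0$. The map $H_2(X)\to H_2(X,X_1)\cong H_2(P,P_1)$ factors through $H_2(P)=0$, so the spheres above span $H_2(X)$. This proves the assertion for $k=1$. The general case follows because $H^*(X;\Q)$ is generated in degree $2$.
\end{proof}

\begin{remark}
A complete simplicial toric variety, projective or not, is simply connected, its rational cohomology is generated by divisor classes, and its power maps multiply these classes by $m$ \cite{CLS}. The proofs below therefore give Theorem~\ref{thm_main} for all such varieties, and Theorem~\ref{thm_mfd} for all smooth ones.
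\end{remark}

\section{Homotopy groups of even complexes}\label{sec_weights}

Fix a subring $R\subset\Q$. A \emph{prime of $R$} is a prime number that is not invertible in $R$. Homology has coefficients in $R$ unless others are shown. We use the following fact without further mention. A surjective endomorphism $u$ of a finitely generated $R$-module is invertible, and $u^{-1}$ is a polynomial in $u$. Consequently $u$ is also invertible on every invariant subquotient.

\subsection{A class of CW-complexes}

\begin{dfn}
An \emph{even $R$-complex} $X$ is the $R$-localization of a finite connected CW-complex with only even-dimensional cells. We write $X^{2k}$ for the localized $2k$-skeleton. The class $\CC_R$ consists of the even $R$-complexes equipped with self-maps $\psi_m$, $m\geq1$, which commute up to homotopy and act on $H_{2k}$ as multiplication by $m^k$.
\end{dfn}

\begin{lemma}\label{lemma_model}
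If $X$ is a toric orbifold and $H^*(X;R)$ is torsion-free, then $X_R$ belongs to $\CC_R$ up to homotopy.
\end{lemma}

\begin{proof}
The $R$-homology of $X$ is free, lies in even degrees and embeds in the rational homology. By Lemma~\ref{lemma_power} only the cell structure remains to be found. Suppose that $X'$ is a finite even complex of dimension at most $2k-2$ and that $X'\to X_R$ is an isomorphism on homology below degree $2k$. The Hurewicz theorem identifies $H_{2k}(X)$ with $\pi_{2k}(X_R,X'_R)$. After multiplication by units of $R$, the elements of a basis have boundaries that come from $\pi_{2k-1}(X')$. Attach $2k$-cells along these and continue.
\end{proof}

Let $X$ and $Y$ be even $R$-complexes. The pair $(Y,Y^{2k})$ is $(2k+1)$-connected, so a map $X\to Y$ restricts to a unique homotopy class $X^{2k}\to Y^{2k}$. In particular the skeleta of a complex in $\CC_R$ again lie in $\CC_R$. For $k\geq2$ the attaching maps give a natural homomorphism
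\[
\partial\colon H_{2k}(X)\cong\pi_{2k}(X^{2k},X^{2k-2})\to\pi_{2k-1}(X^{2k-2}).
\]

Write $\bar\Delta$ for the reduced diagonal in homology, which is dual to the cup product. If $W$ is an even $R$-complex of dimension at most $2k-2$, define
\[
h\colon\pi_{2k-1}(W)\to\big(\tilde H_*(W)\otimes\tilde H_*(W)\big)_{2k}
\]
by letting $h(\alpha)$ be the reduced diagonal of the new cell in $W\cup_\alpha e^{2k}$. This map is natural in $W$.

\begin{lemma}\label{lemma_h}
The map $h$ is $R$-linear, and $h\circ\partial=\bar\Delta$ on $H_{2k}(X)$ for every even $R$-complex $X$.
\end{lemma}

\begin{proof}
A class $z\in\pi_{2k}(X^{2k},X^{2k-2})$ extends the identity of $X^{2k-2}$ to a map $X^{2k-2}\cup_{\partial z}e^{2k}\to X^{2k}$ that sends the new cell to $z$ in homology. Hence $h(\partial z)=\bar\Delta z$. Linearity follows on applying this to $W$ with two $2k$-cells attached.
\end{proof}

\subsection{Loop space homology}

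Let $W\in\CC_R$. Filtering Adams' cobar construction \cite{Ada} by word length gives a natural spectral sequence converging to $H_*(\Omega W)$. The $\ell$-th column of its first page is $\tilde H_*(W)^{\otimes\ell}$, with degrees lowered by $\ell$. The differential $d^r$ raises $\ell$ by $r$, and $d^1$ is induced by $\bar\Delta$. For $j\geq1$ we obtain a filtration
\[
H_j(\Omega W)=F^1\supset F^2\supset\cdots\supset F^j\supset F^{j+1}=0
\]
in which $F^\ell/F^{\ell+1}$ is a subquotient of $(\tilde H_*(W)^{\otimes\ell})_{j+\ell}$. The term $F^2$ is the kernel of the homology suspension $H_j(\Omega W)\to H_{j+1}(W)$, and $F^j$ is spanned by Pontryagin products of classes of degree $1$. Since $H_*(W)$ is even,
\begin{equation}\label{eq_weights}
F^\ell/F^{\ell+1}=0\ \text{ if $j+\ell$ is odd},\qquad \psi_m=m^{(j+\ell)/2}\ \text{ on }F^\ell/F^{\ell+1}\ \text{ if $j+\ell$ is even}.
\end{equation}
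Let $\rho\colon\pi_{j+1}(W)\cong\pi_j(\Omega W)\to H_j(\Omega W)$ be the Hurewicz homomorphism of the loop space.

\begin{lemma}\label{lemma_filtration}
Let $k\geq2$.
\begin{enumerate}
\item If $\alpha\in\pi_{2k}(W)$ has zero image in $H_{2k}(W)$, then $\rho(\alpha)\in F^3$.
\item If $\dim W\leq2k-2$ and $\alpha\in\pi_{2k-1}(W)$ satisfies $h(\alpha)=0$, then $\rho(\alpha)\in F^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the homology suspension of $\rho(\alpha)$ vanishes, and $F^2=F^3$ by \eqref{eq_weights}.

In (2) we have $F^1=F^2$ and $F^3=F^4$. Put $W'=W\cup_\alpha e^{2k}$. Only $d^1$ can hit the column $\ell=2$, so $E^\infty\subset E^2$ in that column for both $W$ and $W'$. In total degree $2k-2$ of that column, $E^2(W')$ is the quotient of $E^2(W)$ by $h(\alpha)=0$. Therefore $W\to W'$ is injective on $F^2/F^3$. Since $\rho(\alpha)$ dies in $\Omega W'$, it lies in $F^3$.
\end{proof}

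Let $G$ be the loop space of the $2$-connected cover of $W$, and let $\xi_1,\dots,\xi_r$ be a basis of the free module $\pi_1(\Omega W)=H_1(\Omega W)$. Loop multiplication gives a homotopy equivalence $(S^1_R)^r\times G\to\Omega W$. Thus $H_*(G)$ is a subalgebra of $H_*(\Omega W)$, and
\begin{equation}\label{eq_split}
H_*(\Omega W)=\bigoplus_{i_1<\cdots<i_a}\xi_{i_1}\cdots\xi_{i_a}\,H_*(G).
\end{equation}
In particular, for $j\geq2$ the kernel of $\rho$ is the kernel of $\pi_j(G)\to H_j(G)$.

\begin{lemma}\label{lemma_hurewicz}
Let $R=\Z_{(p)}$ and $W\in\CC_R$.
\begin{enumerate}
\item The map $\rho$ is injective on $\pi_{j+1}(W)$ for $1\leq j\leq2p-2$.
\item Let $p$ be odd and let $m$ be prime to $p$. Suppose that $\pi_3(W)$ is free and that $\psi_m$ acts as $m^2$ on $\pi_3(W)$ and as $m^3$ on $\pi_4(W)$. If $K$ is the kernel of $\rho$ on $\pi_{2p+1}(W)$, then $m^3$ is the only possible eigenvalue of $\psi_m$ on $K\otimes\F_p$.
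\end{enumerate}
\end{lemma}

\begin{proof}
The cases $j\leq2$ follow from the Hurewicz theorem, so assume that $j\geq3$ and $p$ is odd. Let $G'$ be the Postnikov section of $G$ with homotopy groups $\pi_i=\pi_i(G)$ for $i<j$. The sequence
\[
H_{j+1}(G')\to\pi_j(G)\to H_j(G)
\]
is exact and natural. So if $K$ is the kernel of the second map, then $K\otimes\F_p$ is naturally a subquotient of $H_{j+1}(G';\F_p)$. By the Serre spectral sequences of the Postnikov tower, the dual of the latter has a natural filtration by subquotients of the degree $j+1$ part of
\[
B=\bigotimes_{2\leq i<j}H^*(K(\pi_i,i);\F_p).
\]
Choose a primitive root $g$ modulo $p$, and let $\mu\colon G\to G$ raise each loop to its $g$-th power. It acts as $g$ on all homotopy groups, hence on $K$, and it commutes with $\Omega\psi_m$.

We use Cartan's calculation of the cohomology of Eilenberg--MacLane spaces \cite{Car}. In degrees below $2p$, the algebra $H^*(K(\pi_i,i);\F_p)$ is generated by its classes of degrees $i$ and $i+1$, and $\mu$ acts on these as $g$. If $j\leq2p-2$, then $B^{j+1}$ is therefore spanned by products of $a$ such generators with $2\leq a\leq p-1$. On such a product $\mu$ acts as $g^a\not\equiv g$. Hence $K\otimes\F_p=0$, which proves (1).

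Now let $j=2p$, with the hypotheses of (2). Since $\pi_2$ is free, $H^*(K(\pi_2,2);\F_p)$ is polynomial on classes of degree $2$. The only further generators of $B$ in degrees at most $2p+1$ are the classes $\mathcal P^1x$ with $x\in H^3(K(\pi_3,3);\F_p)$. The $g$-eigenspace of $\mu$ on $B^{2p+1}$ is thus spanned by these classes and by the products of exactly $p$ generators. Such a product has $p-1$ factors of degree $2$ and one factor of degree $3$. The map $\psi_m$ acts as $m^3$ on the first kind of class and as $m^{2(p-1)+3}\equiv m^3$ on the second. This proves (2).
\end{proof}

\subsection{Weights}

For $s\geq1$, call an integer $m\geq2$ \emph{$s$-admissible for $R$} if $m$ and the numbers $m^i-1$ with $1\leq i\leq s-1$ are invertible in $R$.

\begin{prop}\label{prop_weights}
Let $m$ be $s$-admissible for $R$ and let $W\in\CC_R$.
\begin{enumerate}
\item For $2\leq k\leq s$, the operator $\psi_m-m^k$ is invertible on the kernel of $\pi_{2k}(W)\to H_{2k}(W)$.
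\item For $2\leq k\leq s+1$ and $\dim W\leq2k-2$, the operator $\psi_m-m^k$ is invertible on $\ker h\subset\pi_{2k-1}(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $p$ is a prime of $R$, then the order of $m$ modulo $p$ is at least $s$, so $s\leq p-1$. By Lemma~\ref{lemma_hurewicz}(1), applied at each prime of $R$, the map $\rho$ is injective on $\pi_{j+1}(W)$ for $j\leq2s$. For $R=\Q$ this is the Cartan--Serre theorem \cite[Appendix]{MM}.

By Lemma~\ref{lemma_filtration} and \eqref{eq_weights}, the module in (1) is annihilated by $\prod_{w=k+1}^{2k-1}(\psi_m-m^w)$, and the module in (2) is annihilated by $\prod_{w=k+1}^{2k-2}(\psi_m-m^w)$. In both cases $1\leq w-k\leq s-1$, so each $m^w-m^k$ is a unit of $R$.
\end{proof}

\section{The homotopy theory of complexes in $\CC_R$}\label{sec_real}

Fix $X,Y\in\CC_R$ and a homomorphism of graded rings $H^*(Y)\to H^*(X)$. Let $\varphi\colon H_*(X)\to H_*(Y)$ be its dual, which commutes with $\bar\Delta$. A map $X^{2k}\to Y^{2k}$ \emph{realizes} $\varphi$ if it induces $\varphi$ in degrees at most $2k$. When $m$ is invertible in $R$, the maps $\psi_m$ are self-equivalences of all skeleta, and we put
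\[
\theta_m(f)=\psi_m\circ f\circ\psi_m^{-1}.
\]
If $f$ realizes $\varphi$, then so does $\theta_m(f)$. We call $f$ \emph{$m$-equivariant} if $\theta_m(f)\simeq f$.

\subsection{Equivariant maps}

For $k\geq2$ and a map $f\colon X^{2k-2}\to Y^{2k-2}$ realizing $\varphi$, define
\[
o(f)=f_*\circ\partial-\partial\circ\varphi\colon H_{2k}(X)\to\pi_{2k-1}(Y^{2k-2}).
\]

\begin{lemma}\label{lemma_obstruction}
\begin{enumerate}
\item The values of $o(f)$ lie in $\ker h$.
\item If $m$ is invertible in $R$, then $o(\theta_m(f))=m^{-k}\psi_m\circ o(f)$.
\item If $o(f)=0$, then $f$ extends to a map $X^{2k}\to Y^{2k}$ realizing $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lemma_h} gives $h\circ o(f)=(\varphi\otimes\varphi)\bar\Delta-\bar\Delta\varphi=0$. Part (2) holds because $\psi_m\circ\partial=m^k\partial$ on both $X$ and $Y$. For (3), let $e$ be a $2k$-cell of $X$. The class $\varphi(e)\in\pi_{2k}(Y^{2k},Y^{2k-2})$ has boundary $f_*\partial e$, so it defines an extension over $e$ with the required effect on homology.
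\end{proof}

The group $\Hom(H_{2k}(X),\pi_{2k}(Y^{2k}))$ acts on $[X^{2k},Y^{2k}]$ by changing a map on the top cells. We write this action as $f\mapsto f+a$. Its orbits are the fibres of the restriction to $X^{2k-2}$, and adding $a$ changes the map on $H_{2k}$ by the Hurewicz image of $a$. The naturality of difference cochains under cellular maps gives
\begin{equation}\label{eq_affine}
\theta_m(f+a)=\theta_m(f)+Ta,\qquad\text{where } Ta=m^{-k}\psi_m\circ a .
\end{equation}

\begin{prop}\label{prop_equivariant}
Let $m$ be $s$-admissible for $R$.
\begin{enumerate}
\item If $2\leq k\leq s+1$ and $f\colon X^{2k-2}\to Y^{2k-2}$ is an $m$-equivariant map realizing $\varphi$, then $o(f)=0$.
\item There is an $m$-equivariant map $X^{2s}\to Y^{2s}$ realizing $\varphi$.
\item If $R=\Q$, then the map in \textup{(2)} is unique up to homotopy.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), Lemma~\ref{lemma_obstruction} shows that the values of $o(f)$ lie in $\ker h$ and are killed by $\psi_m-m^k$. They vanish by Proposition~\ref{prop_weights}(2).

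We prove (2) and (3) on $X^{2k}$ by induction on $k\leq s$. For $k=1$ the skeleta are wedges of $2$-spheres, and maps between them are determined by homology. Let $k\geq2$, and suppose that an $m$-equivariant realization is given on $X^{2k-2}$. Let $E\subset[X^{2k},Y^{2k}]$ be the set of its extensions that realize $\varphi$. By (1) and Lemma~\ref{lemma_obstruction}(3), $E$ is not empty. It is preserved by $\theta_m$, and
\[
A=\Hom\big(H_{2k}(X),\ \ker(\pi_{2k}(Y^{2k})\to H_{2k}(Y))\big)
\]
acts transitively on it. By Proposition~\ref{prop_weights}(1), $1-T$ is invertible on $A$. Choose $f\in E$, write $\theta_m(f)=f+b$ with $b\in A$, and put $a=(1-T)^{-1}b$. Then \eqref{eq_affine} gives $\theta_m(f+a)=f+a$. This proves (2).

Let $R=\Q$. By induction, any two $m$-equivariant realizations on $X^{2k}$ lie in the same set $E$, so they have the form $f$ and $f+a$. By \eqref{eq_affine}, $(1-T)a$ lies in the stabilizer $S\subset A$ of $f$, and $TS\subset S$. The group $S$ is the image of the homomorphism
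\[
\pi_1\big(\Map_*(X^{2k-2},Y^{2k}),f\big)\to\Hom\big(H_{2k}(X),\pi_{2k}(Y^{2k})\big)
\]
induced by the attaching maps. The source is a rational nilpotent group \cite[Theorem II.3.11]{HMR}. So $S$ is divisible, and hence it is a $\Q$-subspace of $A$. Therefore $1-T$ is invertible on $S$. It follows that $a\in S$ and $f+a=f$.
\end{proof}

\subsection{Combining the primes}

An admissible integer need not exist when $R$ has infinitely many primes. We therefore use two different integers and compare the resulting maps over $\Q$.

\begin{prop}\label{prop_global}
Let $s\geq1$ and suppose that all primes $p\leq s$ are invertible in $R$. Then there is a map $f\colon X^{2s}\to Y^{2s}$ realizing $\varphi$ with the following properties.
\begin{enumerate}
\item For each prime $p$ of $R$ there is an integer $m\geq2$, prime to $p$ and of order at least $\min(s+1,p-1)$ modulo $p$, such that $f_{(p)}$ is $m$-equivariant.
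\item The map $f$ extends to a map $X^{2s+2}\to Y^{2s+2}$ realizing $\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D=2\prod_{i=1}^s(2^i-1)$ and $R_1=R[1/D]$. Let $R_2\subset\Q$ be the subring whose primes are the primes of $R$ that divide $D$. Choose $m\geq2$ which is a primitive root modulo each of these finitely many primes. Then $2$ is $s$-admissible for $R_1$ and $m$ is $s$-admissible for $R_2$. Proposition~\ref{prop_equivariant}(2) gives a $2$-equivariant realization $f_1$ over $R_1$ and an $m$-equivariant realization $f_2$ over $R_2$, both on the $2s$-skeleton.

Let $g$ be the rationalization of $f_2$. Since $\psi_2$ and $\psi_m$ commute, $\theta_2(g)$ is also an $m$-equivariant realization. By Proposition~\ref{prop_equivariant}(3) we have $\theta_2(g)\simeq g$. The same uniqueness statement, now for the integer $2$, shows that $g$ is the rationalization of $f_1$.

The sequence $0\to R\to R_1\oplus R_2\to\Q\to0$ is exact, so $Y^{2s}$ is the homotopy pullback of its $R_1$- and $R_2$-localizations over its rationalization. Hence there is a map $f\colon X^{2s}\to Y^{2s}$ that localizes to $f_1$ and $f_2$. It realizes $\varphi$ because the homology is torsion-free. Property (1) holds with the integer $2$ if $p\nmid D$, and with $m$ if $p\mid D$. Finally, $o(f)$ vanishes over $R_1$ and over $R_2$ by Proposition~\ref{prop_equivariant}(1). So $o(f)=0$, and Lemma~\ref{lemma_obstruction}(3) gives (2).
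\end{proof}

\section{The top cell of a quasitoric manifold}\label{sec_top}

For $n=p+1$ the weight argument fails on the top cell. Whitehead products of $2p$ two-dimensional classes lie in $\pi_{2p+1}$ and have weight $2p$, which is congruent to $p+1$ modulo $p-1$. We show that Poincar\'e duality allows these classes to be absorbed.

\subsection{Changing the obstruction}

Let $n\geq3$ and $\frac12\in R$. Let $M$ and $N$ be the $R$-localizations of two $2n$-dimensional quasitoric manifolds, and let $\varphi\colon H_*(M)\to H_*(N)$ be dual to a ring isomorphism. Put $W=N^{2n-2}$, and let
\[
I=[\pi_2(W),\pi_{2n-2}(W)]\subset\pi_{2n-1}(W)
\]
be the submodule spanned by Whitehead products. Since $H^*(W)$ is generated in degree $2$, a map $f\colon M^{2n-2}\to W$ realizes $\varphi$ as soon as it does so on $H_2$. We identify $o(f)$ with its value on the fundamental class $[M]$.

\begin{lemma}\label{lemma_coset}
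Let $f\colon M^{2n-2}\to W$ realize $\varphi$. As $a$ runs over $\Hom(H_{2n-2}(M),\pi_{2n-2}(W))$, the elements $o(f+a)$ fill the coset $o(f)+I$. In particular $I\subset\ker h$.
\end{lemma}

\begin{proof}
Let $S$ be the wedge of spheres $M^{2n-2}/M^{2n-4}$ and let $c\colon M^{2n-2}\to M^{2n-2}\vee S$ be the coaction, so that $f+a=(f,a)\circ c$. We have
\[
\pi_{2n-1}(M^{2n-2}\vee S)=\pi_{2n-1}(M^{2n-2})\oplus\pi_{2n-1}(S)\oplus\big(\pi_2(M)\otimes\pi_{2n-2}(S)\big),
\]
where the last summand consists of Whitehead products. The middle summand is zero because $\frac12\in R$. So for $\beta=\partial[M]$ we may write $c_*\beta=\beta+\omega$ with $\omega$ in the last summand.

For a Whitehead product one has $h([x,e])=\pm(x\otimes e+e\otimes x)$, with a universal sign. Compare the components in $H_2(M)\otimes H_{2n-2}(S)$ of the identity $h(c_*\beta)=(c_*\otimes c_*)\bar\Delta[M]$. This gives $\omega=\pm\sum_i[x_i,e_i]$, where $\sum_ix_i\otimes e_i$ is the component of $\bar\Delta[M]$ in $H_2(M)\otimes H_{2n-2}(M)$. By Poincar\'e duality we may take $\{x_i\}$ and $\{e_i\}$ to be bases. Then
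\[
o(f+a)=o(f)\pm\sum_i[f_*x_i,\,a(e_i)].
\]
The classes $f_*x_i$ form a basis of $\pi_2(W)$ and the $a(e_i)$ are arbitrary. This proves the first assertion, and the second follows from Lemma~\ref{lemma_obstruction}(1).
\end{proof}

\subsection{The case $n=p+1$}

For the rest of this section, $p$ is an odd prime, $n=p+1$, $R=\Z_{(p)}$, and $m\geq2$ is a primitive root modulo $p$.

\begin{lemma}\label{lemma_low}
The module $\pi_3(W)$ is free, and $\psi_m$ acts as $m^2$ on $\pi_3(W)$ and as $m^3$ on $\pi_4(W)$.
\end{lemma}

\begin{proof}
The module $\pi_3(W^2)$ is free, is spanned by Whitehead products of $2$-spheres, and has $\psi_m=m^2$. Its quotient by $\partial H_4(W)$ is $\pi_3(W)$. The map $h\circ\partial=\bar\Delta$ is dual to the surjection $H^2(W)\otimes H^2(W)\to H^4(W)$, so $\partial$ is split injective. This proves the claims about $\pi_3(W)$.

As $H^4(W)$ is spanned by products, the map $\pi_4(W)\to H_4(W)$ is zero. By Lemmas~\ref{lemma_filtration}(1) and \ref{lemma_hurewicz}(1), $\rho$ embeds $\pi_4(W)$ in $F^3\subset H_3(\Omega W)$, where $\psi_m=m^3$.
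\end{proof}

\begin{lemma}\label{lemma_lie}
If $\alpha\in\pi_{2p+1}(W)$ and $\rho(\alpha)\in F^{2p}$, then $\alpha\in I+\ker\rho$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq_split}. Let $L$ be the span of the iterated graded commutators $[\xi_{i_1},[\dots,[\xi_{i_{j-1}},\xi_{i_j}]\dots]]$ with $j\geq2$. By Samelson's theorem \cite[Chapter X]{Whi}, these are up to sign the images under $\rho$ of the corresponding Whitehead products. Hence $L\subset H_*(G)$ consists of spherical classes and $L_{2p}\subset\rho(I)$. By the Jacobi identity, $L$ is closed under commutators. It suffices to show that $z=\rho(\alpha)$ lies in $L$.

Let $U\subset H_*(G)$ be the subalgebra generated by $L$, and let $U_a$ be the span of the products of at most $a$ elements of $L$. By hypothesis $z$ is a linear combination of products of the $\xi_i$. Using $\xi_i^2=\frac12[\xi_i,\xi_i]$ and $[\xi_i,L]\subset L$, we can reorder such a product into a sum of terms $\xi_{i_1}\cdots\xi_{i_b}u$ with $i_1<\dots<i_b$ and $u\in U$. Since $z\in H_*(G)$, the decomposition \eqref{eq_split} gives $z\in U$. Elements of $L$ have degree at least $2$, so $z\in U_p$.

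Modulo $U_{p-1}$, the class $z$ is the image of an element $y\in\Sym^p(L_2)$, where $L_2\subset H_2(G)=\pi_2(G)$. The Postnikov map $G\to K(\pi_2(G),2)$ is a loop map, and it kills spherical classes of degree greater than $2$. So it kills $z$ and the degree $2p$ part of $U_{p-1}$. By Lemma~\ref{lemma_low}, $\pi_2(G)$ is free. The Pontryagin ring of $K(\pi_2(G),2)$ is therefore a divided power algebra, in which $\Sym^p(L_2)$ embeds. Hence $y=0$ and $z\in U_{p-1}$.

Let $\mu\colon G\to G$ be the $m$-th power map. A product $u_1\cdots u_a$ of spherical classes is carried by a product of spheres. Expanding the $m$-fold diagonal of that product shows that $\mu_*(u_1\cdots u_a)$ is a sum of $m^a$ reorderings of $u_1\cdots u_a$, with Koszul signs. Thus $\mu_*$ acts on $U_a/U_{a-1}$ as $m^a$. On the other hand $\mu_*z=mz$, because $z$ is spherical. For $2\leq a\leq p-1$ the number $m^a-m$ is a unit, so $z\in U_a$ implies $z\in U_{a-1}$. It follows that $z\in L$.
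\end{proof}

\begin{prop}\label{prop_top}
The operator $\psi_m-m^{p+1}$ is invertible on $(\ker h)/I$, where $\ker h\subset\pi_{2p+1}(W)$.
\end{prop}

\begin{proof}
Let $J=\{\alpha\in\ker h\mid\rho(\alpha)\in F^{2p}\}$. By Lemma~\ref{lemma_filtration}(2), $(\ker h)/J$ embeds in $F^4/F^{2p}$. By \eqref{eq_weights}, $\psi_m$ acts on the graded pieces of $F^4/F^{2p}$ as $m^w$ with $p+2\leq w\leq2p-1$. None of these numbers is congruent to $m^{p+1}$ modulo $p$, so the operator is invertible on $(\ker h)/J$.

By Lemma~\ref{lemma_lie}, $(J+I)/I$ is a subquotient of $\ker\rho$. By Lemmas~\ref{lemma_low} and \ref{lemma_hurewicz}(2), the only eigenvalue of $\psi_m$ on $\ker\rho\otimes\F_p$ is $m^3$, and $m^3\not\equiv m^2\equiv m^{p+1}$. Nakayama's lemma shows that the operator is invertible on $\ker\rho$, hence on $(J+I)/I$. The proposition follows.
\end{proof}

\section{Toric orbifolds that are not rigid}\label{sec_ex}

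Fix a prime $p$ and an integer $n>p$. In this section cohomology is integral unless other coefficients are shown. Let $B=\CP^{n-2}$, and let
\[
V=\PP(\OO(1)\oplus\OO\oplus\OO)
\]
be the bundle of lines over $B$. It is a smooth projective toric variety of complex dimension $n$. Choose one of the three summands, call it $\Lambda$, and let $Q$ be the sum of the other two. The group $\mu_p$ of $p$-th roots of unity acts on $V$ by scaling $\Lambda$. It acts as a subgroup of the torus, so $X_\Lambda=V/\mu_p$ is a projective simplicial toric variety. Write $X_0$ for the quotient with $Q=\OO\oplus\OO$, and $X_1$ for a quotient with $Q=\OO(1)\oplus\OO$.

The section $\sigma=\PP(\Lambda)\cong B$ is fixed by $\mu_p$ and is a retract of both $V$ and $X_\Lambda$. Its complement in $V$ is the total space of the line bundle $\lambda=\Hom(\gamma,\Lambda)$ over $\PP(Q)$, where $\gamma$ is the tautological bundle. On the fibres of $\lambda$ the group $\mu_p$ acts by scalars. So $V/\sigma$ and $X_\Lambda/\sigma$ are the Thom spaces of $\lambda$ and $\lambda^{\otimes p}$, and
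\begin{equation}\label{eq_thom}
H^*(V)=H^*(B)\oplus\tilde H^*(\Th\lambda),\qquad H^*(X_\Lambda)=H^*(B)\oplus\tilde H^*(\Th\lambda^{\otimes p}).
\end{equation}
The same splittings hold over $\F_p$, where they are compatible with the Steenrod operations.

\begin{lemma}\label{lemma_ring}
The rings $H^*(X_0)$ and $H^*(X_1)$ are torsion-free and isomorphic.
\end{lemma}

\begin{proof}
Torsion-freeness follows from \eqref{eq_thom} and the Thom isomorphism. The quotient map $V\to X_\Lambda$ has degree $p$ on the fibres of $\lambda$, so it pulls the Thom class of $\lambda^{\otimes p}$ back to $p$ times the Thom class of $\lambda$. It therefore identifies $H^*(X_\Lambda)$ with the subring
\[
H^*(B)\oplus p\,\tilde H^*(\Th\lambda)=H^*(B)+p\,H^*(V)
\]
of $H^*(V)$. The right-hand side does not depend on the choice of $\Lambda$.
\end{proof}

\begin{lemma}\label{lemma_steenrod}
The operation $\mathcal P^1\colon H^4(-;\F_p)\to H^{2p+2}(-;\F_p)$ has different ranks on $X_0$ and $X_1$. Here $\mathcal P^1=Sq^2$ if $p=2$.
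\end{lemma}

\begin{proof}
Let $u$ be the mod $p$ Thom class of $\lambda^{\otimes p}$. Then $\mathcal P^1u=c_1(\lambda^{\otimes p})^{p-1}u=0$, so $\mathcal P^1(ux)=ux^p$ for $x\in H^2(\PP(Q);\F_p)$. By \eqref{eq_thom}, the rank in question is the rank of $\mathcal P^1$ on $H^4(B;\F_p)$ plus the rank of the linear map $x\mapsto x^p$ on $H^2(\PP(Q);\F_p)$. For $X_\varepsilon$ with $\varepsilon\in\{0,1\}$ we have
\[
H^*(\PP(Q);\F_p)=\F_p[b,t]\big/\big(b^{n-1},\ t(t+\varepsilon b)\big),\qquad t^p=(-\varepsilon b)^{p-1}t .
\]
If $\varepsilon=0$, then $t^p=0$. If $\varepsilon=1$, then $t^p$ is not a multiple of $b^p$, because $p-1\leq n-2$. So the rank for $X_1$ exceeds the rank for $X_0$ by one.
\end{proof}

\section{Proof of the Main Theorems}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lemma_model}, $X_R$ and $Y_R$ lie in $\CC_R$. If $n=1$, then $X=S^2$ and the Hurewicz theorem suffices. If $n\geq2$, apply Proposition~\ref{prop_global} with $s=n-1$. It gives a map $X_R=X_R^{2n}\to Y_R^{2n}\subset Y_R$ that induces the given homomorphism. If the homomorphism is an isomorphism, this map is a homotopy equivalence by Whitehead's theorem.
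\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Take the varieties $X_0$ and $X_1$ of Section~\ref{sec_ex}. Their cohomology rings are torsion-free and isomorphic by Lemma~\ref{lemma_ring}. The rank in Lemma~\ref{lemma_steenrod} is an invariant of the $p$-local stable homotopy type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_mfd}]
By Theorem~\ref{thm_main} we may assume that $n\geq3$ and $R\neq\Q$. We localize at $R$ and use the notation of Section~\ref{sec_top}. Proposition~\ref{prop_global} with $s=n-2$ gives a realization $f$ of $\varphi$ on $M^{2n-4}$ together with an extension $f'\colon M^{2n-2}\to W$. We claim that the class of $o(f')$ in $(\ker h)/I$ is zero. It is enough to check this at each prime $p$ of $R$.

Localize at $p$ and let $m$ be as in Proposition~\ref{prop_global}(1). Since $f$ is $m$-equivariant, $\theta_m(f')$ is another extension of $f$, and so has the form $f'+a$. Lemmas~\ref{lemma_obstruction}(2) and \ref{lemma_coset} give
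\[
(\psi_m-m^n)\,o(f')\in I .
\]
If $p\geq n$, then $m$ has order at least $n-1$ modulo $p$ and is $(n-1)$-admissible for $\Z_{(p)}$. In this case $\psi_m-m^n$ is invertible on $(\ker h)/I$ by Proposition~\ref{prop_weights}(2). Otherwise $p=n-1$ is odd and $m$ is a primitive root modulo $p$, and the same conclusion holds by Proposition~\ref{prop_top}. This proves the claim.

By Lemma~\ref{lemma_coset} we can change $f'$ on the $(2n-2)$-cells so that $o(f')=0$. It then extends to a map $M\to N$ realizing $\varphi$, which is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_simplices}]
Let $N$ lie over $\prod_i\Delta^{w_i-1}$, where $w_i\geq2$. It is the quotient of its moment-angle manifold $\prod_iS^{2w_i-1}$ by a free torus action \cite[Section 4]{DJ}. The power map $\psi_m$ lifts to a product of self-maps of these spheres, of degrees $m^{w_i}$.

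Localize at $p$, and let $m\geq2$ be a primitive root modulo $p$. Odd-dimensional spheres are now $H$-spaces, so a self-map acts on their homotopy groups as multiplication by its degree. Thus $\pi_j(N)=\bigoplus_i\pi_j(S^{2w_i-1})$ for $j\geq3$, and $\psi_m=m^{w_i}$ on the $i$-th summand.

By Toda's calculation \cite[Theorem 13.4]{Tod}, the $p$-local group $\pi_{2w-1+t}(S^{2w-1})$ with $0<t<2p(p-1)-2$ vanishes unless $t\equiv-1$ or $-2$ modulo $2(p-1)$. Suppose that $w_i\leq k\leq n$ and $k\equiv w_i$ modulo $p-1$. Since $k-w_i<p(p-1)$, we have $k-w_i\leq(p-1)^2$. Hence $\pi_{2k}(S^{2w_i-1})=0$, and $\pi_{2k-1}(S^{2w_i-1})$ is torsion-free. It follows that, for $2\leq k\leq n$, the operator $\psi_m-m^k$ is invertible on $\pi_{2k}(N)$ and on the torsion subgroup of $\pi_{2k-1}(N)$.

Let $\varphi$ be dual to the given homomorphism. We construct $m$-equivariant maps $M^{2k}\to N$ that induce $\varphi$ on $H_2$, by induction on $k$. Such maps realize $\varphi$, since $H^*(N)$ is generated in degree $2$. The case $k=1$ is clear. Let $f$ be given on $M^{2k-2}$, and compress it into $N^{2k-2}$. The obstruction to extending $f$ as a map into $N$ is the image of $o(f)$ in $\Hom(H_{2k}(M),\pi_{2k-1}(N))$. Its values are torsion, by Proposition~\ref{prop_equivariant}(1) over $\Q$, and they are killed by $\psi_m-m^k$, by Lemma~\ref{lemma_obstruction}(2). So the obstruction vanishes.

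The group $\Hom(H_{2k}(M),\pi_{2k}(N))$ acts transitively on the homotopy classes of extensions, and $1-T$ is invertible on it. As in the proof of Proposition~\ref{prop_equivariant}(2), formula \eqref{eq_affine} then produces an $m$-equivariant extension. The case $k=n$ is the theorem.
\end{proof}

\end{document}
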